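# A short proof that selfinjective algebras of Euclidean type have representation dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assem, Skowroński and Trepode proved that a selfinjective algebra $\hat B/G$ of Euclidean type has representation dimension three. We give a short proof, with an explicit Auslander generator. The approximations are shifted projective resolutions over a hereditary algebra, and a grading argument replaces the density theorem of covering theory. The same proof covers wild tilted type.

## 1. Introduction

Algebras and modules are finite dimensional over an algebraically closed field $k$, and modules are right modules. The *representation dimension* $\operatorname{rep.dim}A$ of a non-semisimple algebra $A$ is the least value of $\operatorname{gl.dim}\operatorname{End}_A(M)$, where $M$ is a generator-cogenerator of $\operatorname{mod}A$. A module $M$ attaining this value is an *Auslander generator*.

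Let $\hat B$ be the repetitive category of an algebra $B$. A group $G$ of $k$-linear automorphisms of $\hat B$ is *admissible* if it acts freely on the objects, with finitely many orbits. The orbit category $\hat B/G$ is then a finite dimensional selfinjective algebra.

**Theorem.** *Let $Q$ be a finite connected acyclic quiver that is not Dynkin. Let $B$ be a tilted algebra of type $Q$, and let $G$ be an admissible infinite cyclic group of automorphisms of $\hat B$. Then $A=\hat B/G$ has representation dimension three.*

For Euclidean $Q$, these algebras are by definition the selfinjective algebras of Euclidean type, and the statement is the main theorem of [AST1].

### Previous proofs

Coelho and Platzeck [CP] treated trivial extensions of iterated tilted algebras. Bocian, Holm and Skowroński [BHS] treated weakly symmetric algebras of Euclidean type. I know of two routes to the full Euclidean case.

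1. The proof in [AST1] starts from Auslander generators of tilted algebras [APT]. It constructs generators for domestic quasitube algebras, glues them, and pushes the result down to $A$. It uses the structure theory of quasitube enlargements, the classification of admissible groups, the description of $\operatorname{mod}\hat B$ by reflection sequences [ANS], and the density theorem [DS]. The wild case is proved in a second paper [AST2], by the same strategy with different building blocks.

2. Chen, Chen, Wen and Xia [CCWX, Theorem 1.3] show in a recent preprint that every tame algebra has representation dimension at most three. They bound extensions in order to prove that the quotients of sums of copies of the radical form a category of finite type. To deduce the Euclidean case, one needs both this theorem and the tameness of $\hat B/G$ [S]. The latter again rests on the description of $\operatorname{mod}\hat B$ and on covering theory.

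### What is new

The new contribution is the proof, given in full in Sections 3 and 4. It uses none of the results listed in the two routes above, and it does not distinguish Euclidean from wild type. For the upper bound, it needs only Happel's equivalences, which are general theorems involving neither $G$ nor representation dimension, and textbook facts about $kQ$.

There are two simplifications.

* The algebra $A$ is $\mathbb Z$-graded, and it suffices to approximate *graded* modules. We never need to know whether every $A$-module comes from $\hat B$.
* The graded stable category is $D^b(\operatorname{mod}kQ)$, and $G$ has a fundamental domain in it defined by two inequalities. For all but finitely many objects of this domain, the projective resolution over $kQ$ is the required approximation. The finitely many exceptions are put into the generator.

Several ideas have precedents. Approximating by a slice is the method of [APT], and a generator assembled from slices and finitely many further modules already appears in [AST1]. Darpö and Iyama [DI] construct cluster tilting modules by carrying an equivariant subcategory through Happel's equivalence and pushing it down. Testing global dimension on graded modules is a classical device; see [GG].

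## 2. Standard facts

### Graded modules

For a $\mathbb Z$-graded algebra $A$, let $\operatorname{gr}A$ be the category of graded modules with maps of degree zero. Let $\sigma$ be the shift of grading. Splitting a map into homogeneous components gives
$$\operatorname{Hom}_A(M,X)=\bigoplus_{j\in\mathbb Z}\operatorname{Hom}_{\operatorname{gr}A}(\sigma^jM,X).\tag{1}$$

If $A$ is selfinjective, then $\operatorname{gr}A$ is a Frobenius category. Its stable category $\underline{\operatorname{gr}}\,A$ is triangulated with $[1]=\Omega^{-1}$, and short exact sequences give triangles [H, I.2]. The functor $\sigma$ induces a triangle autoequivalence.

Now let $A=\hat B/G$ be as in the Theorem, with $G=\langle g\rangle$. Choose representatives $x_1,\dots,x_t$ of the orbits of objects. Then $A$ is graded by
$$A_d=\bigoplus_{i,j}\hat B(x_i,g^dx_j).$$
Each object of $\hat B$ is uniquely of the form $g^{-d}x_i$. So a $\hat B$-module $X$ is the same thing as a graded $A$-module, with $X_d=\bigoplus_iX(g^{-d}x_i)$. Thus $\operatorname{gr}A\simeq\operatorname{mod}\hat B$.

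Happel proved that $\underline{\operatorname{mod}}\,\hat B\simeq D^b(\operatorname{mod}B)$ for every algebra $B$ of finite global dimension [H, II.4.9]. He also proved that an algebra is derived equivalent to the endomorphism algebra of any tilting module [H, III.2.10]. Tilted algebras have global dimension at most two. Hence, with $H=kQ$, there is a triangle equivalence
$$\underline{\operatorname{gr}}\,A\simeq\mathcal D:=D^b(\operatorname{mod}H).\tag{2}$$

### The derived category of $H$

We consider indecomposable objects up to isomorphism. The letter $P$, without a subscript, always denotes one of the finitely many indecomposable projective $H$-modules. Since $Q$ is not Dynkin, $H$ is representation-infinite. We use three facts; see [H, I.5] and [ARS, Chapter VIII].

**(D1)** Every indecomposable $X\in\mathcal D$ has the form $U[r]$, for an indecomposable $H$-module $U$ and a unique integer $r$. We call $r$ the *level* of $X$ and write $r=\ell(X)$. There is a nonzero map $P[r]\to X$ for some $P$. Since $\operatorname{Hom}(U[r],V[s])=\operatorname{Ext}_H^{s-r}(U,V)$, indecomposables $X,Y$ satisfy
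$$\operatorname{Hom}(X,Y)\ne0\quad\Longrightarrow\quad\ell(X)\le\ell(Y)\le\ell(X)+1.$$

**(D2)** Let $\mathcal C$ consist of the indecomposable preprojective modules and the objects $V[-1]$ with $V$ indecomposable preinjective. Thus the objects of $\mathcal C[r]$ have level $r-1$ or $r$. The sets $\mathcal C[r]$, $r\in\mathbb Z$, are exactly the Auslander–Reiten components of $\mathcal D$ with finitely many $\tau$-orbits. (The other components are tubes or have shape $\mathbb ZA_\infty$.)

**(D3)** An indecomposable preinjective $H$-module has nonzero maps to only finitely many indecomposable $H$-modules.

### Facts used only for the lower bound

**(L1)** A representation-infinite algebra has representation dimension at least three [A].

**(L2)** An indecomposable graded module remains indecomposable when its grading is forgotten. Two such modules become isomorphic only if they differ by a power of $\sigma$ [GG, §§3–4].

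## 3. Graded modules suffice

**Lemma.** *Let $A$ be a $\mathbb Z$-graded selfinjective algebra and let $N\in\operatorname{gr}A$. Suppose that every indecomposable $X\in\underline{\operatorname{gr}}\,A$ lies in a triangle*
$$N_1\longrightarrow N_0\xrightarrow{\ u\ }X\xrightarrow{\ \delta\ }N_1[1]$$
*such that*

* *(a) $N_0,N_1\in\operatorname{add}\{\sigma^jN\mid j\in\mathbb Z\}$;*
* *(b) $\delta f=0$ for every $j$ and every $f\colon\sigma^jN\to X$ in $\underline{\operatorname{gr}}\,A$.*

*Then $\operatorname{gl.dim}\operatorname{End}_A(A\oplus N)\le3$.*

*Proof.* Put $M=A\oplus N$ and $\Gamma=\operatorname{End}_A(M)$. We first show that
$$\operatorname{pd}_\Gamma\operatorname{Hom}_A(M,X)\le1\quad\text{for every graded module }X.\tag{3}$$

We may assume that $X$ is indecomposable and not projective. Represent $u$ by a graded map, and add to it a graded projective cover $F\to X$. This gives an exact sequence
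$$0\longrightarrow K\longrightarrow N_0\oplus F\xrightarrow{\ v\ }X\longrightarrow0$$
in $\operatorname{gr}A$. Comparing its triangle with the given one shows that $K$ is stably isomorphic to $N_1$. So, as ungraded modules, $K$ and $N_0\oplus F$ lie in $\operatorname{add}M$.

By (b), every graded map $\sigma^jM\to X$ is the sum of a map factoring through $u$ and a map factoring through a projective module. Both summands factor through the epimorphism $v$. By (1), the sequence therefore stays exact under $\operatorname{Hom}_A(M,-)$. This functor sends $\operatorname{add}M$ to projective $\Gamma$-modules, so (3) follows.

The algebra $\Gamma$ is graded by (1), and its radical $J$ is a graded subspace. Indeed, for each $c\in k^\times$, multiplication by $c^d$ in degree $d$ is an automorphism of $\Gamma$ and so preserves $J$. As $k$ is infinite, we can choose $c$ so that the eigenspaces of this automorphism are exactly the nonzero homogeneous components of $\Gamma$.

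Choose a homogeneous basis $f_1,\dots,f_s$ of $J$. The map $(f_1,\dots,f_s)\colon M^s\to M$ has degree zero once the gradings of the $s$ summands are suitably shifted. Its kernel $X$ is therefore a graded module. Applying $\operatorname{Hom}_A(M,-)$ and using $\sum_i f_i\Gamma=J$, we get an exact sequence
$$0\longrightarrow\operatorname{Hom}_A(M,X)\longrightarrow\Gamma^s\longrightarrow\Gamma\longrightarrow\Gamma/J\longrightarrow0.$$
By (3), $\operatorname{gl.dim}\Gamma=\operatorname{pd}_\Gamma(\Gamma/J)\le3$. $\square$

## 4. Proof of the Theorem

Identify $\underline{\operatorname{gr}}\,A$ with $\mathcal D$ by (2), so that $\sigma$ is a triangle autoequivalence of $\mathcal D$.

### Step 1. A fundamental domain for $\sigma$

A triangle autoequivalence permutes the Auslander–Reiten components and commutes with $\tau$. So (D2) gives $\sigma\mathcal C=\mathcal C[m]$ for some integer $m$.

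Let $X$ be indecomposable of level $r$, and choose a nonzero map $P[r]\to X$. The object $\sigma^jP[r]$ lies in $\mathcal C[r+jm]$, so it has level $r+jm-1$ or $r+jm$. It has a nonzero map to $\sigma^jX$. By (D1),
$$\bigl|\ell(\sigma^jX)-\ell(X)-jm\bigr|\le1\qquad\text{for all }j\in\mathbb Z.\tag{4}$$

We claim that $m\ne0$. Every indecomposable nonprojective graded module $X$ has a surjection onto a simple graded module $S$. This surjection is stably nonzero. Otherwise it would lift to a surjection from $X$ onto the projective cover of $S$, and that surjection would split.

Each simple graded module is a shift of a graded composition factor of $A$, so these modules form finitely many $\sigma$-orbits. If $m=0$, then (4) bounds the levels of the nonprojective ones. By (D1), the levels of all indecomposables $X$ are then bounded. This is absurd, since $\ell(X[1])=\ell(X)+1$.

Reversing the grading if necessary, we may assume that $m\ge1$. By (4), $\ell(\sigma X)\ge\ell(X)$ for every indecomposable $X$, and $\ell(\sigma^jX)\to\pm\infty$ as $j\to\pm\infty$. Therefore **each $\sigma$-orbit of indecomposables contains exactly one element of**
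$$\mathcal F=\{X\text{ indecomposable}\mid\ell(\sigma^{-1}X)<0\le\ell(X)\}.$$

### Step 2. The generator

Put
$$\mathcal E=\{X\in\mathcal F\mid\ell(X)\ge m\},\qquad\mathcal S=\mathcal E\cup\{P[r]\mid P\text{ indecomposable projective},\ 0\le r<m\}.$$
For $0\le r<m$, the object $\sigma^{-1}P[r]\in\mathcal C[r-m]$ has negative level. Hence $\mathcal S\subseteq\mathcal F$.

We show that $\mathcal E$ is finite. Let $X\in\mathcal E$ have level $r\ge m$, and choose a nonzero map $P[r]\to X$. Applying $\sigma^{-1}$ and using (D1) and (D2), we get
$$-1\le r-m-1\le\ell(\sigma^{-1}P[r])\le\ell(\sigma^{-1}X)\le-1.$$
So equality holds throughout, and $r=m$. Thus $\sigma^{-1}P[m]=V[-1]$ with $V$ preinjective, and $\sigma^{-1}X=W[-1]$ for an indecomposable module $W$ with $\operatorname{Hom}_H(V,W)\ne0$. There are finitely many $P$, hence finitely many $V$. By (D3), there are finitely many $W$.

So $\mathcal S$ is finite. Let $N$ be the direct sum of the graded modules in $\mathcal S$.

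### Step 3. The upper bound

We verify the hypothesis of the Lemma. It is invariant under $\sigma^{\pm1}$, so we may assume that $X\in\mathcal F$. If $X\in\mathcal E$, take $N_0=X$ and $N_1=0$.

Otherwise $X=U[r]$, with $U$ an $H$-module and $0\le r<m$. A projective resolution $0\to P_1\to P_0\to U\to0$ gives a triangle
$$P_1[r]\longrightarrow P_0[r]\longrightarrow X\xrightarrow{\ \delta\ }P_1[r+1],$$
which satisfies (a).

Suppose that (b) fails. Then $\delta f\ne0$ for some $f\colon Y\to X$, where $Y$ is in the $\sigma$-orbit of an element of $\mathcal S$. Apply (D1) to the three nonzero maps $f$, $\delta f$ and $\sigma^{-1}f$. This gives, respectively,
$$\ell(Y)\le r,\qquad\ell(Y)\ge r,\qquad\ell(\sigma^{-1}Y)\le\ell(\sigma^{-1}X)<0.$$
So $Y\in\mathcal F$. The orbit of $Y$ meets $\mathcal F$ only once and $\mathcal S\subseteq\mathcal F$, so $Y\in\mathcal S$. Since $\ell(Y)=r<m$, we have $Y=P[r]$ for some $P$. But then
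$$\delta f\in\operatorname{Hom}(P[r],P_1[r+1])=\operatorname{Ext}^1_H(P,P_1)=0,$$
a contradiction.

The Lemma now gives $\operatorname{gl.dim}\operatorname{End}_A(A\oplus N)\le3$. As $A$ is selfinjective, $A\oplus N$ is a generator-cogenerator. Hence $\operatorname{rep.dim}A\le3$.

### Step 4. The lower bound

There are infinitely many indecomposables of level $0$. By (4), each $\sigma$-orbit contains only finitely many of them, so there are infinitely many orbits. By (L2), $A$ is representation-infinite, and (L1) gives $\operatorname{rep.dim}A\ge3$. $\blacksquare$

## 5. The Auslander generator

Let $T$ be the graded $A$-module without projective summands that corresponds to $H$ under (2). The proof shows that
$$A\ \oplus\ T\oplus\Omega^{-1}T\oplus\dots\oplus\Omega^{-(m-1)}T\ \oplus\ \bigoplus_{E\in\mathcal E}E$$
is an Auslander generator of $\operatorname{mod}A$. So the constructive part of [AST1] is retained, with a different generator.

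For example, let $G$ be generated by the $s$-th power of the Nakayama automorphism $\nu$ of $\hat B$, where $s\ge1$. The formula $\tau\cong\Omega^2\nu$ gives $\sigma X\cong\tau^sX[2s]$, so $m=2s$. Every $\sigma^{-1}P[m]\cong\tau^{-s}P$ has level $0$, so $\mathcal E$ is empty by Step 2. For $s=1$, the algebra $A$ is the trivial extension of $B$, and the generator is $A\oplus T\oplus\Omega^{-1}T$.
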